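\documentclass{llncs}
\usepackage{amsmath,amssymb,stmaryrd}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Luk}{\textnormal{\L}}
\newcommand{\qL}{\mathrm{qL}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Hull}{\mathrm{H}}
\newcommand{\cHull}{\overline{\mathrm{H}}}
\newcommand{\one}{\underline{1}}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\bigast}{\mathop{\mbox{\Large$\ast$}}}
\spnewtheorem{convention}{Convention}{\bfseries}{\rmfamily}

\begin{document}
\title{A Short Proof of the Convex and Logical\\
Characterizations of Upper-Expectation Bisimilarity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Mio showed that, on finite probabilistic nondeterministic transition systems,
upper-expectation bisimilarity is Segala's convex bisimilarity up to
topological closure, and that several real-valued modal logics are sound and
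strongly complete for it. We prove both statements from first principles.
The first comes from a greedy scheduler, analyzed by expanding one square. The
second comes, for all the logics at once, from the fact that a formula is the
average of its self-conjunction and its self-disjunction. No separation theorem
and no Stone--Weierstrass theorem is used.
\keywords{Bisimulation, Probabilistic Schedulers, Real-valued Modal Logics.}
\end{abstract}

\section{Introduction}

Probabilistic nondeterministic transition systems (PNTS's) model programs in
which a scheduler selects a probability distribution and chance then selects
the next state. There are at least three reasonable ways to declare two states
equivalent. One can ask that randomizing schedulers be able to imitate each
other, which gives the \emph{convex bisimilarity} of Segala \cite{Segala}. One
can ask that every real-valued experiment have the same best expected outcome,
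which gives \emph{upper-expectation (UE) bisimilarity} \cite{Mio}, known for
games from \cite{dAMRS}. Or one can ask that the states agree on all formulas of
a real-valued modal logic.

The main result of Mio \cite[\S4.1, \S5.2, \S5.3]{Mio} is that, for finite state
spaces, the three answers agree. \textbf{C1)} UE-bisimulations are the
bisimulations up to closed convex hull, and they are the convex bisimulations
when the sets of transitions are closed. \textbf{C2)} The logics $\R$, $\Luk$
and $\qL^\odot$, and the $\mu$-calculi built on the last two, induce
UE-bisimilarity. Moreover their formulas approximate every experiment that
respects it.

The proofs in \cite{Mio} import their difficult steps. Statement \textbf{C1}
rests on the duality between closed convex sets and upper expectations
\cite{Huber}, a form of the separation theorem. Statement \textbf{C2} rests on a
Stone--Weierstrass theorem for Riesz spaces, on another for Riesz MV-algebras,
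and on an approximation of truncated sums by products
\cite[Lemma~3.3.16]{MioThesis}. Soundness of fixed points is shown by transfinite
induction. Later work organizes expressiveness proofs in general frameworks
\cite{Komorida,Forster}, in which a Stone--Weierstrass-type property remains the
key step. A metric duality for convex sets of distributions is proved in
\cite{Wild}.

\paragraph{Contributions.}
We replace the imported results by two lemmas of a few lines each. In
Section~\ref{sec_convex} we prove \textbf{C1} by writing down the imitating
scheduler: it uses its own accumulated error as the next experiment. In
Section~\ref{sec_logic} we prove \textbf{C2} by observing that the experiment
which best distinguishes two states can be chosen to take the values $1$ and $0$
on them. This covers all the logics simultaneously and needs neither lattice
operations nor approximation estimates. Beyond linear algebra, we use only
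compactness in $\mathbb{R}^n$ and, for the semantics of fixed points, the
Knaster--Tarski theorem. Section~\ref{sec_infinite}, which is not needed for
\textbf{C1} and \textbf{C2}, shows that both lemmas survive on infinite state
spaces.

The first lemma is the classical perceptron estimate in a new role, and the
second also has close relatives. Remarks~\ref{rem_greedy} and~\ref{rem_midpoint}
give the sources. The algebraic, metric and congruence results of \cite{Mio} are
separate theorems and are not treated here.

\section{PNTS's and Bisimulations}

Let $\D(X)$ be the set of discrete probability distributions on $X$. For
$A\subseteq\D(X)$ we write $\Hull(A)$ for the set of finite convex combinations
of elements of $A$, and $\cHull(A)$ for its closure. An \emph{experiment} is a
bounded function $f\colon X\to\mathbb{R}$. Its expected value is
$\Ex_\mu(f)=\sum_x\mu(x)f(x)$.

\begin{definition}
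A \emph{PNTS} is a pair $(X,\alpha)$ with $\alpha(x)\subseteq\D(X)$ for each
$x\in X$. For an experiment $f$ we put
\[
\Diamond f(x)=\sup_{\mu\in\alpha(x)}\Ex_\mu(f),
\]
with $\Diamond f(x)=0$ when $\alpha(x)=\emptyset$.
\end{definition}

\begin{convention}
We fix a PNTS $(X,\alpha)$. Until Section~\ref{sec_infinite} the set $X$ is
finite, as in \cite{Mio}, so $\D(X)$ and $[0,1]^X$ are compact. The sets
$\alpha(x)$ are arbitrary.
\end{convention}

Let $E$ be an equivalence relation on $X$. An experiment is
\emph{$E$-invariant} if it is constant on each class $C\in X/E$. We write
$\mu=_E\nu$ if $\mu(C)=\nu(C)$ for every class $C$. In that case $\mu$ and $\nu$
give the same expected value to every $E$-invariant experiment.

\begin{definition}
The equivalence relation $E$ is
\begin{itemize}
\item a \emph{UE-bisimulation} if $\Diamond f$ is $E$-invariant whenever $f$ is;
\item a \emph{convex bisimulation} if, for all $(x,y)\in E$ and
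$\mu\in\Hull(\alpha(x))$, there is $\nu\in\Hull(\alpha(y))$ with $\mu=_E\nu$;
\item a \emph{closed convex bisimulation} if the same holds with $\cHull$ in
place of $\Hull$.
\end{itemize}
\end{definition}
The usual converse clauses follow from the symmetry of $E$.

\section{Upper Expectations and Convex Bisimilarity}\label{sec_convex}

Suppose that a scheduler may repeatedly choose from a set $B$ of distributions,
and wants its choices to average out to $\mu$. It can record by how much each
class has been underserved so far, regard this record as an experiment, and pick
a distribution that does well on it.

\begin{lemma}\label{lem_greedy}
Let $\mu\in\D(X)$ and $\emptyset\neq B\subseteq\D(X)$. Assume that
$\Ex_\mu(f)\le\sup_{\beta\in B}\Ex_\beta(f)$ for every $E$-invariant $f$. Then
there are $\beta_1,\beta_2,\ldots\in B$ whose averages
$\nu_k=\frac1k(\beta_1+\dots+\beta_k)$ satisfy
\[
\sum_{C\in X/E}\big(\mu(C)-\nu_k(C)\big)^2\le\frac3k .
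\]
\end{lemma}
\begin{proof}
Given $\beta_1,\dots,\beta_k$, with $k\ge0$, let
$d_k(C)=\sum_{i\le k}(\mu(C)-\beta_i(C))$ and $\|d_k\|^2=\sum_C d_k(C)^2$.
Regard $d_k$ as an $E$-invariant experiment, and choose $\beta_{k+1}\in B$ with
$\Ex_\mu(d_k)-\Ex_{\beta_{k+1}}(d_k)\le\frac12$. Then
\[
\|d_{k+1}\|^2-\|d_k\|^2
=2\big(\Ex_\mu(d_k)-\Ex_{\beta_{k+1}}(d_k)\big)
+\sum_C\big(\mu(C)-\beta_{k+1}(C)\big)^2\le 1+2,
\]
because $(a-b)^2\le a+b$ for $a,b\in[0,1]$. Hence $\|d_k\|^2\le3k$. Divide by
$k^2$. \qed
\end{proof}

\begin{theorem}\label{thm_convex}
An equivalence relation $E$ is a UE-bisimulation if and only if it is a closed
convex bisimulation.
\end{theorem}
\begin{proof}
Let $(x,y)\in E$. Under either hypothesis, $\alpha(x)$ and $\alpha(y)$ are both
empty or both nonempty; for a UE-bisimulation, test with the constant experiment
$\one$. The empty case is trivial, so assume they are nonempty. Note that
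$\Ex_\mu(f)\le\Diamond f(z)$ for all $\mu\in\cHull(\alpha(z))$, since this
inequality is preserved by convex combinations and limits.

Let $E$ be a UE-bisimulation and $\mu\in\cHull(\alpha(x))$. For $E$-invariant
$f$ we have $\Ex_\mu(f)\le\Diamond f(x)=\Diamond f(y)$, so
Lemma~\ref{lem_greedy} applies with $B=\alpha(y)$. Any limit point $\nu$ of the
averages $\nu_k$ lies in $\cHull(\alpha(y))$ and satisfies $\mu=_E\nu$.

Conversely, let $E$ be a closed convex bisimulation and let $f$ be
$E$-invariant. Each $\mu\in\alpha(x)$ has a match $\nu\in\cHull(\alpha(y))$, and
$\Ex_\mu(f)=\Ex_\nu(f)\le\Diamond f(y)$. So $\Diamond f(x)\le\Diamond f(y)$, and
equality follows by symmetry. \qed
\end{proof}

The rest of \textbf{C1} is the standard fact that the convex hull of a compact
subset of $\mathbb{R}^n$ is compact. We include Carath\'eodory's argument for it.

\begin{corollary}\label{cor_closed}
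If every $\alpha(x)$ is closed, then the UE-bisimulations are exactly the convex
bisimulations.
\end{corollary}
\begin{proof}
We show that $\Hull(A)$ is closed for closed $A\subseteq\D(X)$. If a convex
combination $\sum_i\lambda_i\beta_i$ has more than $n=|X|$ terms, then
$\sum_i c_i\beta_i=0$ for some $c\ne0$. Summing coordinates gives $\sum_i c_i=0$,
so some $c_i$ is positive. Replacing $\lambda$ by $\lambda-tc$, with
$t=\min_{c_i>0}\lambda_i/c_i$, gives the same point as a convex combination with
fewer terms. Thus $n$ terms suffice, and $\Hull(A)$ is a continuous image of the
compact set $\D(\{1,\dots,n\})\times A^n$. \qed
\end{proof}

\begin{remark}\label{rem_greedy}
The estimate in Lemma~\ref{lem_greedy} is the one behind Blackwell's
approachability theorem \cite{Blackwell} and Novikoff's analysis of the
perceptron \cite{Novikoff}. It is known to yield approximate Carath\'eodory
theorems; see \cite{Mirrokni} and \cite[\S5.2.3]{Braun}. What we use is that it
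asks only for an inequality between expectations, and only for invariant
experiments. So no hyperplane or nearest point has to be found, and no closed
convex set has to be transported to the quotient. It also gives more than
Theorem~\ref{thm_convex} states: a uniform choice among $k$ transitions, with
repetitions, imitates $\mu$ on the classes up to Euclidean error $\sqrt{3/k}$,
whatever the number of states.
\end{remark}

\section{Real Valued Modal Logics}\label{sec_logic}

We first recall the logics of \cite{Mio}. A formula $\phi$ denotes an experiment
$\sem\phi$, with $\sem{\Diamond\phi}=\Diamond\sem\phi$ and all other connectives
acting pointwise.

\begin{definition}
The logic $\R$ is generated by $\one$, sum, multiplication by rationals, maximum
and $\Diamond$. The $[0,1]$-valued logics $\Luk$ and $\qL^\odot$ are generated by
$\one$, multiplication by rationals in $[0,1]$, maximum, negation $\neg a=1-a$,
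$\Diamond$, and one further connective. This is $a\oplus b=\min\{1,a+b\}$ for
$\Luk$ and the product $ab$ for $\qL^\odot$. The calculi $\Luk\mu$ and
$\qL\mu^\odot$ add variables, and least and greatest fixed points in $[0,1]^X$ of
formulas that are positive, hence monotone, in the bound variable.
\end{definition}

\begin{definition}
A logic is \emph{sound} if the denotation of each closed formula is invariant
under every UE-bisimulation. It is \emph{strongly complete} if every experiment
that is invariant under every UE-bisimulation is a uniform limit of such
denotations. For $[0,1]$-valued logics, only $[0,1]$-valued experiments are
considered.
\end{definition}

\begin{proposition}[Soundness]\label{prop_sound}
All five logics are sound.
\end{proposition}
\begin{proof}
Fix a UE-bisimulation $E$ and argue by induction on formulas, with free
variables denoting $E$-invariant experiments. Pointwise connectives preserve
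invariance, and $\Diamond$ does so by definition. Now let $F$ be a monotone map
on $[0,1]^X$ that preserves invariance. Its least fixed point $p$ is the least
$f$ with $F(f)\le f$. Let $p'(x)=\min_{(x,y)\in E}p(y)$, the greatest invariant
function below $p$. Since $F(p')$ is invariant and $F(p')\le F(p)=p$, we get
$F(p')\le p'$. Hence $p=p'$. Greatest fixed points are dual. \qed
\end{proof}

\subsection{A Common Fragment}

Let $*$ be one of the two conjunctions $a*b=ab$ and $a*b=\max\{0,a+b-1\}$ on
$[0,1]$. Both are continuous, commutative and associative, with $a*1=a$ and
$a*0=0$. Let $L_*$ be the logic
\[
\phi::=q\mid\neg\phi\mid\phi*\phi\mid\Diamond\phi
\qquad(q\in[0,1]\cap\mathbb{Q}).
\]
With the first conjunction, $L_*$ is a fragment of $\qL^\odot$. With the second,
which equals $\neg(\neg a\oplus\neg b)$, it is a fragment of $\Luk$ and of $\R$.

Define the self-conjunction $a^\downarrow=a*a$ and the self-disjunction
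$a^\uparrow=\neg(\neg a*\neg a)$. For the product these are $a^2$ and $2a-a^2$.
For the other conjunction they are $\max\{0,2a-1\}$ and $\min\{1,2a\}$. In both
cases
\begin{equation}\label{eq_mid}
a^\downarrow+a^\uparrow=2a,\qquad\text{and}\qquad
a^\uparrow\ge a\ \text{ with equality only if }a\in\{0,1\}.
\end{equation}

Write $x\equiv y$ if every formula of $L_*$ has the same value at $x$ and $y$.
Let $S$ be the closure in $[0,1]^X$ of the set of denotations of $L_*$. Then $S$
is compact, contains the constants in $[0,1]$, and consists of
$\equiv$-invariant functions. It is closed under $\neg$, $*$ and $\Diamond$
because these operations are continuous. For $\Diamond$, this follows from
$|\Diamond f(x)-\Diamond g(x)|\le\max_z|f(z)-g(z)|$.

\begin{lemma}\label{lem_sharp}
If $x\not\equiv y$, then some $f\in S$ has $f(x)=1$ and $f(y)=0$.
\end{lemma}
\begin{proof}
The maximum over $S$ of the gap $f(x)-f(y)$ is positive, since $x\not\equiv y$
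and negation reverses gaps. Among the maximizers choose $f$ with $f(x)$ largest.
By (\ref{eq_mid}), the gap of $f$ is the average of the gaps of
$f^\downarrow,f^\uparrow\in S$, so $f^\uparrow$ is a maximizer too. The choice of
$f$ forces $f^\uparrow(x)=f(x)$, and then $f^\uparrow(y)=f(y)$ because the gaps
are equal. By (\ref{eq_mid}) again, $f(x),f(y)\in\{0,1\}$. As the gap is
positive, $f(x)=1$ and $f(y)=0$. \qed
\end{proof}

\begin{theorem}\label{thm_logic}
Every $\equiv$-invariant $g\colon X\to[0,1]$ belongs to $S$, and $\equiv$ is the
greatest UE-bisimulation.
\end{theorem}
\begin{proof}
Let $C$ be a class of $\equiv$ and $x\in C$. Let $e_C\in S$ be the conjunction,
over all $y\notin C$, of the functions given by Lemma~\ref{lem_sharp}; the empty
conjunction is $\one$. It is invariant, equals $1$ at $x$ and vanishes outside
$C$, so it is the indicator of $C$. Writing $g(C)$ for the value of $g$ on $C$,
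we get
\begin{equation}\label{eq_interp}
g=\bigast_{C}\ \neg\big(e_C*\neg g(C)\big)\in S,
\end{equation}
since the conjunct indexed by $C$ equals $g(C)$ on $C$ and $1$ elsewhere.

Therefore $\Diamond g$ lies in $S$ and is invariant. An arbitrary invariant
experiment has the form $f=2Ng-N\one$, with $g$ as above and $N$ a positive
integer. So $\Diamond f=2N\Diamond g-N\Diamond\one$ is invariant as well. Thus
$\equiv$ is a UE-bisimulation. By Proposition~\ref{prop_sound} it contains every
other one. \qed
\end{proof}

\begin{corollary}\label{cor_logics}
The logics $\R$, $\Luk$, $\qL^\odot$, $\Luk\mu$ and $\qL\mu^\odot$ are strongly
complete. For each of them, agreement on all closed formulas is the greatest
UE-bisimulation.
\end{corollary}
\begin{proof}
Each logic is sound and contains some $L_*$, so Theorem~\ref{thm_logic} applies.
For real-valued experiments, write $f=2Ng-N\one$ as above and note that
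$2N\phi-N\one$ is a formula of $\R$ whenever $\phi$ is. \qed
\end{proof}

This completes the proof of \textbf{C2}.

\begin{remark}\label{rem_midpoint}
The closest earlier result is the variant of the Stone--Weierstrass theorem, due
to von Neumann and Jewett \cite{Jewett}, for sets of functions closed under $1-f$
and products. Its proof constructs polynomials that approximate step functions.
For $\R$ and $\Luk$ one can instead rescale and truncate a separating formula, as
in the usual lattice argument. Lemma~\ref{lem_sharp} makes both constructions
unnecessary, and (\ref{eq_interp}) is then the customary interpolation step.
Approaching density through extreme points is an idea of de Branges
\cite{deBranges}, who applied it to annihilating measures. The identity in
(\ref{eq_mid}) is the diagonal case of Frank's equation \cite{Frank}, and the
pair $a^2$, $2a-a^2$ is the polarization step for erasure channels \cite{Arikan}.
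We are not aware of an earlier use of this identity to prove the expressiveness
of a modal logic.
\end{remark}

\section{Generalization to Infinite Systems}\label{sec_infinite}

Neither lemma counts states. We record what they give when $X$ is an arbitrary
set and distributions remain discrete. This setting differs from the compact
Hausdorff one outlined in \cite[\S7]{Mio}. Call $A\subseteq\D(X)$ \emph{tight} if
for every $\epsilon>0$ there is a finite $Y\subseteq X$ with
$\mu(Y)\ge1-\epsilon$ for all $\mu\in A$. Every finite $A$ is tight.

\begin{proposition}
Let $(X,\alpha)$ be any PNTS.
\begin{enumerate}
\item An equivalence relation $E$ is a UE-bisimulation if and only if, for all
$(x,y)\in E$, $\mu\in\alpha(x)$ and $\epsilon>0$, some $\nu\in\Hull(\alpha(y))$
satisfies $\sum_C|\mu(C)-\nu(C)|<\epsilon$.
\item If every $\alpha(x)$ is tight, then $\equiv$ is the greatest
UE-bisimulation.
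\end{enumerate}
\end{proposition}
\begin{proof}
1. Empty sets of transitions are handled as in Theorem~\ref{thm_convex}. The
proof of Lemma~\ref{lem_greedy} is unchanged, since each $d_k$ is absolutely
summable. For a UE-bisimulation it gives $\nu_k\in\Hull(\alpha(y))$ with
$\nu_k(C)\to\mu(C)$ for all $C$. By dominated convergence,
\[
\sum_C|\mu(C)-\nu_k(C)|=2\sum_C\max\{0,\mu(C)-\nu_k(C)\}\longrightarrow0 .
\]
Conversely, the stated condition gives
$\Ex_\mu(f)\le\Diamond f(y)+\epsilon\sup|f|$ for invariant $f$ and every
$\epsilon>0$. So $\Diamond f(x)\le\Diamond f(y)$, and symmetry gives equality.

2. Take the closure $S$ in the product topology, in which $[0,1]^X$ is compact by
Tychonoff's theorem. Given $x$ and $\epsilon$, tightness provides a finite $Y$
with $|\Diamond f(x)-\Diamond g(x)|\le\max_Y|f-g|+\epsilon$ for all
$f,g\in[0,1]^X$. Hence $\Diamond$ is continuous, $S$ has the same closure
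properties as before, and Lemma~\ref{lem_sharp} holds with the same proof. Now
let $g\colon X\to[0,1]$ be invariant and let $Z\subseteq X$ be finite. Form
(\ref{eq_interp}) using only the classes $C$ that meet $Z$ and the points
$y\in Z\setminus C$. The result lies in $S$ and agrees with $g$ on $Z$. As $S$ is
closed, $g\in S$. The second paragraph of the proof of Theorem~\ref{thm_logic}
now applies, because soundness of $L_*$ does not use finiteness. \qed
\end{proof}

\end{document}
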